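# The higher-order Kruskal conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asada and Kobayashi conjectured that Kruskal's tree theorem extends to simply typed λ-terms of every type. From this they derived a pumping lemma for higher-order languages. We disprove the conjecture: at a type of order 5, the Church numerals 2, 3, 4, … form an antichain. We also disprove its two weaker forms, the periodicity conjecture and the numerical conjecture, over every alphabet that has infinitely many trees. Finally, we show that the conclusion of the pumping lemma is false for tree languages of every order at least 6 and for word languages of every order at least 8. The proofs use a quantitative invariant that resembles the computability closure of Blanqui, Jouannaud and Okada.

## 1. Introduction

We work in the simply typed λ-calculus with one base type $o$ and constants from a finite ranked alphabet. Equality of terms means βη-equality. Orders of types are given by $\operatorname{ord}o=0$ and $\operatorname{ord}(\sigma\to\tau)=\max(\operatorname{ord}\sigma+1,\operatorname{ord}\tau)$. The Church numeral $\bar n=\lambda fx.f^nx$ has type $\mathrm{Nat}_\tau=(\tau\to\tau)\to\tau\to\tau$, of order $\operatorname{ord}\tau+2$.

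A closed term $t:o$ is identified with its normal form, which is a tree, and $|t|$ is the number of nodes of that tree. *Homeomorphic embedding* $\preceq$ is generated by two rules:

- $f\,s_1\cdots s_r\preceq f\,t_1\cdots t_r$ if $s_i\preceq t_i$ for all $i$;
- $s\preceq f\,t_1\cdots t_r$ if $s\preceq t_i$ for some $i$.

Kruskal's theorem [5] says that $\preceq$ is a well-quasi-order (wqo): every infinite sequence of trees has $i<j$ with $t_i\preceq t_j$.

Write $s\preceq^\# t$ if every symbol occurs in $t$ at least as often as in $s$. Then $s\preceq t$ implies $s\preceq^\#t$, which implies $|s|\le|t|$.

### The problem and previous results

Call a family $(\preceq_\tau)$ of quasi-orders on closed terms *compatible* if $s\preceq_{\sigma\to\tau}t$ and $u\preceq_\sigma v$ imply $su\preceq_\tau tv$. Asada and Kobayashi posed three conjectures.

- **Higher-order Kruskal conjecture [1].** Some compatible family that equals $\preceq$ at type $o$ is a wqo at every type.
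- **Periodicity conjecture [1].** Some compatible family that equals $\preceq$ at type $o$ has the following weaker property. For all closed $t:\tau\to\tau$ and $s:\tau$ there are $i,j>0$ with $t^is\preceq_\tau t^{i+j}s\preceq_\tau t^{i+2j}s\preceq_\tau\cdots$.
- **Numerical conjecture [2].** The first conjecture holds with $\preceq^\#$ in place of $\preceq$.

Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Assuming periodicity, they proved the following in [1].

> **Pumping statement.** Every infinite tree language generated by a grammar of order $k$ contains a chain $t_0\prec t_1\prec\cdots$ with $|t_i|\le\exp_k(ci+d)$ for some constants $c,d$. For word languages of order $k\geq1$ the same holds, with the subsequence order and the bound $\exp_{k-1}(ci+d)$.

To my knowledge, the best previous results are theirs, and all are positive. The Kruskal conjecture holds up to order 2, which gives the pumping statement for trees up to order 2 and words up to order 3 [1]. The numerical conjecture holds up to order 3, which gives a numerical pumping statement for trees up to order 3 and words up to order 4 [2].

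### New results

For closed terms $s,t$ of the same type, consider two quasi-orders, where $\vec u$ ranges over all lists of closed arguments leading to type $o$:

- *pointwise embedding*: $s\vec u\preceq t\vec u$ for all $\vec u$;
- *pointwise size*: $|s\vec u|\le|t\vec u|$ for all $\vec u$.

**Theorem 1.**

(a) Over an alphabet of five symbols, there is a type $\mathrm{Nat}_\tau$ of order 5 at which $\bar2,\bar3,\bar4,\dots$ are pairwise incomparable under pointwise embedding.

(b) Over any alphabet with a nullary symbol and a symbol of positive arity, there is a type $\mathrm{Nat}_\tau$ of order 7 at which $\bar2,\bar3,\bar4,\dots$ are pairwise incomparable under pointwise size. If some symbol has arity at least 2, order 6 suffices.

**Corollary.** All three conjectures are false over every alphabet that has infinitely many trees.

*Proof.* By reflexivity and compatibility, a family as in any of the conjectures is contained in the pointwise size order. By Theorem 1(b) it is not a wqo. Periodicity fails for $t$ the successor and $s=\bar2$. ∎

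This leaves open whether the pumping statement could hold for another reason. To refute it we need a counterexample at ground type. Call a sequence $(t_n)$ of closed terms *$k$-iterative* if
$$t_n=C\,(U_1^ns_1)\cdots(U_p^ns_p)$$
for fixed closed terms $C,U_i,s_i$, where the types of the $s_i$ have order at most $k$.

**Theorem 2.** There is a 6-iterative sequence of trees in which the number $v_n$ of occurrences of a given leaf symbol satisfies $v_{n+1}<v_n$ for all but $O(x^{7/8})$ of the integers $n\le x$.

**Theorem 3.**

(a) The pumping statement is false for tree languages of every order $k\ge6$.

(b) For every $k\ge7$ it is false even with $\preceq^\#$ in place of $\preceq$.

(c) It is false for word languages of every order $k\ge8$, again even with $\preceq^\#$.

### Method

Blanqui, Jouannaud and Okada [3], refining Tait's method [7], prove termination as follows. They single out the subterms of a function's arguments that are *accessible* through constructors. They then show that computability passes from these subterms to everything in a *closure* generated by suitable term-forming operations.

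Our argument resembles this scheme, but our computability predicate records which data are accessible, rather than whether a term terminates. A program in our closure can copy an accessible datum, but it cannot recover one that it has lost. We build a program that can be iterated $n$ times without loss, while $n+1$ iterations force a loss in every branch of the output. All the lemmas are proved here.

Two other known ideas appear. Detecting errors through a conserved quantity is standard for lossy counter machines [6]. The max–min recurrence in Lemma 9 is in the style of the counter automata used for regular cost functions [4].

## 2. Sums and interpretations

Our constructions use a binary symbol $+$ and a nullary symbol $0$. Both are free tree constructors and satisfy no equations.

A *sum* of a possibly empty list of ground terms is a term built with $+$ from copies of $0$ and the members of the list, each used once. These members are its *summands*; they are the subterms accessible through $+$. A sum of sums is a sum. Induction on a sum gives:

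> **(S)** If a tree whose root is neither $+$ nor $0$ embeds in a sum of trees, then it embeds in one of the summands.

To change alphabets, choose a type $\rho$ and a closed term $f^*:\rho^r\to\rho$ for each symbol $f$ of arity $r$. Replacing $o$ by $\rho$ and each $f$ by $f^*$ defines an *interpretation* $t\mapsto t^*$. It preserves typing and equality, sends numerals to numerals, and adds $\operatorname{ord}\rho$ to the order of every type.

A tree $t$ over the *arithmetic alphabet* $\{0,1,+,\times\}$ has an evident value $\operatorname{val}t\in\mathbb N$. We use two interpretations of this alphabet.

**(I1)** Take $\rho=\mathrm{Nat}_o$, with the usual Church arithmetic. Then $t^*=\overline{\operatorname{val}t}$.

**(I2)** Take $\rho=o\to o$. Given a binary symbol $f$ and a nullary symbol $e$, put
$$0^*=\lambda x.e,\qquad 1^*=\lambda x.x,\qquad u+^*v=\lambda x.f(ux)(vx),\qquad u\times^*v=\lambda x.u(vx).$$
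Then $x$ occurs exactly $\operatorname{val}t$ times in the normal form of $t^*x$. A symbol of larger arity can serve as $f$ if its extra arguments are filled with $e$.

## 3. A computability closure

Fix $w\ge1$. A *token* is a $w$-tuple of trees. We write $gz$ for the application of $g$ to the components of a token $z$, and $\lambda z$ for $w$ successive abstractions. Put $O=\lambda z.0$, and define the types
$$\mathrm{Bag}=(o^w\to o)\to(o^w\to o)\to o,\qquad \mathrm{Cont}=\mathrm{Bag}\to o,\qquad \mathrm{Prog}=\mathrm{Cont}\to\mathrm{Cont}.$$
Their orders are 2, 3 and 4.

**Definition.** A closed term $y:\mathrm{Bag}$ is a *bag* if, for fresh variables $g,h$, the normal form of $y\,g\,h$ is a sum of terms $gz$ and $hz$, where the $z$ are tokens.

- Its *size* is the number of summands.
- Its *content* is the pair of sets $(L,R)$, where $L$ consists of the tokens occurring under $g$ and $R$ of those occurring under $h$.
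- Its *support* is $L\cup R$.

Size counts repetitions, and content does not.

**Definition.** A closed term $P:\mathrm{Prog}$ is *computable*, with transition relation $\to_P$ on contents and *cost* $c\in\mathbb N$, if the following holds. For every bag $y$, of size $s$ and content $C$, and a fresh variable $\kappa$, the term $P\,\kappa\,y$ equals a sum of terms $\kappa y_1,\dots,\kappa y_\ell$ such that:

1. the $y_i$ are bags, and their contents are exactly the $C'$ with $C\to_PC'$;
2. each $y_i$ has size at most $s+c$, and $\ell\le H^c$ for every $H\ge\max(2,s+c)$.

We call the $y_i$ the *outputs* of $P$ on $y$. A term of cost $c$ also has every larger cost.

Define the following terms:
$$\begin{aligned}
\mathsf{nil}&=\lambda gh.\,0,\\
\mathsf{left}\,z\,y&=\lambda gh.\,gz+y\,g\,h,\\
\mathsf{right}\,z\,y&=\lambda gh.\,hz+y\,g\,h,\\[1ex]
\mathsf{skip}&=\lambda\kappa.\,\kappa,\\
\mathsf{clear}&=\lambda\kappa y.\,\kappa\,\mathsf{nil},\\
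\mathsf{reset}&=\lambda\kappa y.\,\kappa\,(\lambda gh.\,y\,O\,g),\\
\mathsf{keep}\,P&=\lambda\kappa y.\;y\,\big(\lambda z.P\,(\lambda y'.\kappa(\mathsf{left}\,z\,y'))\,y\big)\,\big(\lambda z.P\,(\lambda y'.\kappa(\mathsf{right}\,z\,y'))\,y\big),\\
\mathsf{move}\,P&=\lambda\kappa y.\;y\,\big(\lambda z.P\,(\lambda y'.\kappa(\mathsf{right}\,z\,y'))\,y\big)\,O,\\
P;Q&=\lambda\kappa.\,P(Q\kappa),\\
P\sqcup Q&=\lambda\kappa y.\,P\kappa y+Q\kappa y.
\end{aligned}$$

**Lemma 4 (closure).** Let $P,Q$ be computable, with costs $c,c'$. Then all the terms in the following table are computable. In the table, $(L',R')$ ranges over the contents with $(L,R)\to_P(L',R')$.

| Term | Successors of $(L,R)$ | Cost |
|---|---|---|
| $\mathsf{skip}$ | $(L,R)$ | $0$ |
| $\mathsf{clear}$ | $(\emptyset,\emptyset)$ | $0$ |
| $\mathsf{reset}$ | $(R,\emptyset)$ | $0$ |
| $\mathsf{keep}\,P$ | $(L'\cup\{z\},R')$ for $z\in L$, and $(L',R'\cup\{z\})$ for $z\in R$ | $c+1$ |
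| $\mathsf{move}\,P$ | $(L',R'\cup\{z\})$ for $z\in L$ | $c+1$ |
| $P;Q$ | those given by $\to_P$ followed by $\to_Q$ | $c+c'$ |
| $P\sqcup Q$ | those given by $\to_P$ or by $\to_Q$ | $\max(c,c')+1$ |

*Proof.* The first three rows are immediate. For the others, let $y$ have size $s$, and let $y_1,\dots,y_\ell$ be the outputs of $P$ on $y$. In each case let $H\ge2$ be at least $s$ plus the claimed cost.

In $\mathsf{keep}\,P\,\kappa\,y$, each summand $gz$ of $y\,g\,h$ is replaced by a sum of the terms $\kappa(\mathsf{left}\,z\,y_i)$. Each summand $hz$ is replaced by a sum of the terms $\kappa(\mathsf{right}\,z\,y_i)$. The arguments of $\kappa$ are bags with the stated contents and size at most $s+c+1$. There are $s\ell\le H^{c+1}$ of them. The argument for $\mathsf{move}$ is the same, except that $\mathsf{right}$ is used for the summands $gz$ and the summands $hz$ are replaced by $0$.

The term $(P;Q)\,\kappa\,y$ is a sum of the terms $Q\,\kappa\,y_i$. There are at most $H^c$ of these. Each contributes at most $H^{c'}$ outputs, of size at most $s+c+c'$.

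The outputs of $P\sqcup Q$ are those of $P$ together with those of $Q$. There are at most $2H^{\max(c,c')}\le H^{\max(c,c')+1}$ of them. ∎

We write $P^j=\bar j\,P$. This is the $j$-fold composite $P;\cdots;P$, and $P^0=\mathsf{skip}$.

**Definition.** A *filter of capacity* $N\ge1$ is a computable term whose transitions $(L,R)\to(L',R')$ are exactly those with
$$L'\subseteq L,\qquad R'\subseteq R,\qquad 1\le|L'|+|R'|\le N.$$

**Lemma 5.** The term $\mathsf{one}=\mathsf{keep}\,\mathsf{clear}$ is a filter of capacity 1. If $J,J'$ are filters of capacities $N,N'$, then
$$\mathsf{keep}\,J,\qquad J;J',\qquad J\sqcup J'$$
are filters of capacities $N+1$, $\min(N,N')$ and $\max(N,N')$ respectively.

*Proof.* Apply Lemma 4. For $\mathsf{keep}\,J$, the added token may already be present, so the smaller subcontents still occur. For $J;J'$, a subcontent within both capacities can be chosen at both stages. ∎

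**Lemma 6 (conservation).** Let $J$ be a filter of capacity $N$. Transitions of $\mathsf{move}\,J$ never add a token to the support. If $L,R$ are disjoint and $|L|+|R|=N+1$, then the successors of $(L,R)$ with support $L\cup R$ are exactly
$$(L\setminus\{z\},\;R\cup\{z\}),\qquad z\in L.$$

*Proof.* A successor has the form $(L',R'\cup\{z\})$ with $z\in L$, $L'\subseteq L$, $R'\subseteq R$ and $|L'|+|R'|\le N$. This proves the first claim.

If its support has $N+1$ elements, then $L'\cup R'=(L\cup R)\setminus\{z\}$. Disjointness now gives $L'=L\setminus\{z\}$ and $R'=R$. Conversely, the filter allows this choice of $(L',R')$. ∎

**Lemma 7 (countdown).** Let $n\ge2$, let $Z$ be a set of $n$ tokens, and put
$$P_n=\mathsf{move}(\mathsf{keep}^{n-1}\mathsf{clear}).$$
On a bag of content $(Z,\emptyset)$, every output of $P_n^{\,j}$ has support contained in $Z$. Some output has support $Z$ if and only if $j\le n$.

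*Proof.* The term $\mathsf{keep}^{n-1}\mathsf{clear}$ is a filter of capacity $n-1$. A sequence of transitions ending with support $Z$ has support $Z$ throughout. By Lemma 6, such sequences are exactly those that transfer one token from $L$ to $R$ at each step. This can be done $n$ times and no more. ∎

## 4. Proof of Theorem 1

Fix $2\le n<m$. It is easy to see that $\bar m$ is not below $\bar n$ in pointwise size, at any numeral type. Take a symbol $f$ of positive arity and a nullary symbol $e$, and iterate $\lambda x\vec y.\,f\,(x\vec y)\,e\cdots e$. Each iteration increases the size of the result. So it remains to show that $\bar n$ is not below $\bar m$.

### Part (a)

Use the alphabet $\{0,+,a,b,\mathsf{box}\}$, with $a,b$ unary and $\mathsf{box}$ binary, and take $w=1$. The numerals have type $\mathrm{Nat}_{\mathrm{Cont}}$, of order 5. With $I=\lambda z.z$, put
$$\mathsf{show}=\lambda y.\,\mathsf{box}\,(y\,I\,O)\,(y\,O\,I).$$
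If $y$ has content $(L,R)$, then $\mathsf{show}\,y$ is a box whose two children are sums of the tokens of $L$ and of $R$, possibly with repetitions.

Let $Z=\{a^ib^{n-i}0:1\le i\le n\}$. These are distinct trees of equal size, so none embeds in another. Let $y_0$ be a bag of content $(Z,\emptyset)$, and suppose that
$$\bar n\,P_n\,\mathsf{show}\,y_0\;\preceq\;\bar m\,P_n\,\mathsf{show}\,y_0 .$$
By Lemma 7, the left side has a summand $\mathsf{show}\,y$ in which $y$ has support $Z$. By (S), it embeds in $\mathsf{show}\,y'$ for some output $y'$ of $P_n^{\,m}$.

Each $z\in Z$ therefore embeds in a child of $\mathsf{show}\,y'$. By (S) again, $z$ embeds in a token of $y'$, and that token must be $z$ itself. So $y'$ has support $Z$. This contradicts Lemma 7. ∎

### Detecting a missing token numerically

For integers $B\ge2$ and $0\le i\le n$, define
$$u_i=\big(B^{2i},\,B^{n^2-i^2}\big),\qquad \varphi_j(u,v)=u^jv\quad(1\le j\le n).$$
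Then
$$\varphi_j(u_i)=B^{\,n^2+j^2-(i-j)^2}.$$
For $X\subseteq\{0,\dots,n\}$ put
$$E=\sum_{j=1}^n(n^2+j^2),\qquad D(X)=\sum_{j=1}^n\min_{i\in X}(i-j)^2,\qquad D(\emptyset)=\infty .$$
Let $i_1,\dots,i_s$ be a list whose set of entries is $X$, and let $s\le H$. Comparing each sum with its largest term gives
$$B^{E-D(X)}\;\le\;\prod_{j=1}^n\;\sum_{l=1}^s\varphi_j(u_{i_l})\;\le\;H^nB^{E-D(X)}.\tag{1}$$

### Part (b)

First use the arithmetic alphabet, with $w=2$. Put $H=n+mn$ and $B=2H^{mn+n}$. Represent each $u_i$ by a pair of trees with those values, and each $\varphi_j$ by a term of type $o\to o\to o$. Let $y_0$ be a bag of size $n$ and content $(\{u_1,\dots,u_n\},\emptyset)$. Put
$$\mathsf{test}=\lambda y.\,(y\,\varphi_1\varphi_1)\times\cdots\times(y\,\varphi_n\varphi_n).$$

By Lemma 7, some output of $P_n^{\,n}$ contains every token, and so has $D=0$. Every output of $P_n^{\,m}$ misses a token, and so has $D\ge1$. The program $P_n^{\,m}$ has cost $mn$, so it has at most $H^{mn}$ outputs, each of size at most $H$. By (1),
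$$\operatorname{val}(\bar m\,P_n\,\mathsf{test}\,y_0)\;\le\;H^{mn+n}B^{E-1}\;<\;B^E\;\le\;\operatorname{val}(\bar n\,P_n\,\mathsf{test}\,y_0).\tag{2}$$

Now let the target alphabet contain a nullary symbol $e$ and a symbol $f$ of arity $r\ge1$. Apply (I1), which raises the order of the numeral type from 5 to 7. Supply the further arguments $\lambda x.f\,x\,e\cdots e$ and $e$. A term of value $v$ becomes a tree of size $1+rv$. So (2) shows that $\bar n$ is not below $\bar m$ in pointwise size.

If $r\ge2$, apply (I2) instead, which gives order 6. For a tree $T$, the size of $t^*T$ is $|T|\operatorname{val}t$ plus a number independent of $T$. So (2) gives the same conclusion when $T$ is large enough. ∎

## 5. A slow clock

In Section 4 the arguments given to the numerals depended on $n$ and $m$. We now construct a single iterative sequence in which the same effect recurs.

### Iterative sequences and grammars

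Substituting finitely many $k$-iterative sequences for the free variables of a fixed term gives a $k$-iterative sequence. An interpretation with base type $\rho$ turns a $k$-iterative sequence into a $(k+\operatorname{ord}\rho)$-iterative one. The sequence $\bar n=\mathsf{succ}^n\,\bar0$ at type $\mathrm{Nat}_\tau$ is 5-iterative whenever $\operatorname{ord}\tau\le3$.

A *grammar* [1] has finitely many simply typed nonterminals, including a start symbol $S:o$. It has finitely many rules $A\,x_1\cdots x_p\to t$, where $t:o$ contains no λ. A nonterminal may have several rules, and rewriting is call-by-name. The order of the grammar is the largest order of a nonterminal. Its language is the set of trees derivable from $S$. Words are trees built from unary letters and one end marker.

**Lemma 8.** If $k\geq1$ and $(t_n)$ is a $k$-iterative sequence of trees, then $\{t_n:n\ge0\}$ is generated by a grammar of order $k+1$.

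*Proof.* Begin with the rules
$$S\to A\,s_1\cdots s_p,\qquad A\,\vec x\to A\,(U_1x_1)\cdots(U_px_p),\qquad A\,\vec x\to C\,\vec x .$$
Replace the terms $s_i$, $U_ix_i$ and $C\vec x$ by their η-long β-normal forms. By the subformula property, all variables and abstractions in these normal forms have order at most $k$.

Remove the abstractions by λ-lifting, innermost first. That is, replace $\lambda\vec y.t$, where $t:o$ and the free variables are $\vec v$, by $A'\vec v$ for a new nonterminal $A'$ with the single rule $A'\,\vec v\,\vec y\to t$.

All nonterminals have order at most $k+1$, and an unused one can be added to make the order exact. The new rules are nonrecursive and express β-equalities. So a derivation chooses $n$ and then computes the normal form of $t_n$. ∎

We shall use the following 5-iterative sequence, in which $x,y:\mathrm{Nat}_o$:
$$\mathsf{split}_n=\lambda t.\;\bar n\,\big(\lambda hxy.\;h\,(\mathsf{succ}\,x)\,y+h\,x\,(\mathsf{succ}\,y)\big)\,t\,\bar0\,\bar0 .$$
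By induction, $\mathsf{split}_n\,t$ is a sum of $2^n$ terms of the form $t\;\bar i\;\overline{n-i}$, and every $i\in\{0,\dots,n\}$ occurs.

### Filters of slowly growing capacity

**Lemma 9.** For each fixed $r\ge1$ there is a 5-iterative sequence of filters $\mathsf{root}_{r,n}$, of capacity $\lfloor(n+1)^{1/r}\rfloor$ and cost $O(n^2)$.

*Proof.* Define terms $G_n:\mathrm{Prog}^r\to\mathrm{Prog}$ by $G_0\,\vec x=x_1;\cdots;x_r$ and
$$G_{n+1}\,\vec x=\bigsqcup_{i=1}^r\Big(x_1;\cdots;x_{i-1};\;G_n\,\underbrace{\mathsf{one}\cdots\mathsf{one}}_{i-1}\,(\mathsf{keep}\,x_i)\,x_{i+1}\cdots x_r\Big).$$
Their type has order 5, and $G_{n+1}=U\,G_n$ for a fixed term $U$. So $\mathsf{root}_{r,n}=G_n\,\mathsf{one}\cdots\mathsf{one}$ is 5-iterative.

By Lemma 5, $G_n$ sends filters of capacities $N_1,\dots,N_r$ to a filter of capacity $g_n(\vec N)$, where $g_0(\vec N)=\min_iN_i$ and
$$g_{n+1}(\vec N)=\max_i\,\min\{N_1,\dots,N_{i-1},\;g_n(1,\dots,1,N_i+1,N_{i+1},\dots,N_r)\}.$$

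Fix an integer $\theta\ge1$, and regard $\vec N$ as a list of counters. A *step* increments one counter and resets all earlier counters to 1. It is allowed only when all those earlier counters are at least $\theta$. The recurrence says that $g_n(1,\dots,1)\ge\theta$ if and only if some sequence of $n$ steps from $(1,\dots,1)$ ends with every counter at least $\theta$.

A step increases the quantity
$$\sum_{i=1}^r(\min(N_i,\theta)-1)\,\theta^{i-1}$$
by at most 1: incrementing counter $i$ adds at most $\theta^{i-1}$, and the resets subtract $\theta^{i-1}-1$. So at least $\theta^r-1$ steps are needed. Counting in base $\theta$ uses exactly that many, and any further steps can increment the first counter. Hence $g_n(1,\dots,1)\ge\theta$ if and only if $n+1\ge\theta^r$.

For the cost, suppose all arguments of $G_n$ have cost $c\ge1$. Lemma 4 gives the result a cost $\gamma(n,c)$ with $\gamma(0,c)\le rc$ and $\gamma(n+1,c)\le r(c+1)+\gamma(n,c+1)$. Thus $\gamma(n,1)=O(n^2)$. ∎

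### The clock

Put
$$N_n=\lfloor(n+1)^{1/8}\rfloor,\qquad M_n=N_n+1,\qquad F_n=\lfloor(n+1)^{1/4}\rfloor,\qquad q_n=M_n-\big(n\bmod(M_n+1)\big).$$
We omit the subscript when $n$ is fixed. With $J=\mathsf{root}_{8,n}$, define
$$\mathsf{run}_n=\mathsf{keep}\,J\;;\;(\mathsf{move}\,J\sqcup\mathsf{reset})^n .$$
This sequence is 5-iterative, and $\mathsf{run}_n$ is computable with cost $O(n^3)$.

**Lemma 10 (clock).** Apply $\mathsf{run}_n$ to a bag of content $(Z,\emptyset)$ with $|Z|\ge M$. The support of every output is a subset of $Z$ with at most $M$ elements. Call an output *full* if its support has $M$ elements. The contents of the full outputs are exactly the pairs $(L,R)$ of disjoint subsets of $Z$ with $|L|=q$ and $|R|=M-q$.

*Proof.* The filter $\mathsf{keep}\,J$ has capacity $M$, and later transitions never enlarge the support. So a full content can only come from a full content.

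We show by induction on $j$ that, after $j$ repetitions of $\mathsf{move}\,J\sqcup\mathsf{reset}$, the full contents are all the disjoint pairs with $|L|+|R|=M$ and $|R|=j\bmod(M+1)$. This holds for $j=0$.

If $|R|<M$, then $\mathsf{reset}$ loses the nonempty set $L$. By Lemma 6, the full successors are obtained by transferring any one token from $L$ to $R$. If $|R|=M$, then $L$ is empty. In that case $\mathsf{move}\,J$ has no output and $\mathsf{reset}$ gives $(R,\emptyset)$. In both cases all the required pairs arise. ∎

Fix a constant $n_0$ large enough for the estimates in Sections 6 and 7. Call $n$ a *break* if at least one of the following holds:
$$n<n_0,\qquad N_{n+1}\ne N_n,\qquad F_{n+1}\ne F_n,\qquad q_n=0 .$$
Cut $\mathbb N$ between $n$ and $n+1$ at every break $n$, and call the resulting intervals *blocks*. Within a block, $N$, $M$ and $F$ are constant, and $q$ decreases by 1 at each step. In particular, two members of a block differ by at most $M$.

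**Lemma 11.** There are $O(x^{7/8})$ breaks in $[0,x]$.

*Proof.* The numbers $N_n$ and $F_n$ change $O(x^{1/4})$ times. For each $N\le(x+1)^{1/8}$, the integers $n$ with $N_n=N$ form an interval of length $O(N^7)$. In this interval $q_n=0$ on one residue class modulo $N+2$, hence $O(N^6)$ times. Sum over $N$. ∎

## 6. Proof of Theorem 2

We read the position $q_n$ of the clock by means of (1). This needs the classical estimate for the error of a uniform quantizer. For fixed $n$, put
$$\delta(p)=\min\{D(X):X\subseteq\{0,\dots,n\},\ |X|\le p\}.$$

**Lemma 12.** Uniformly in $p\ge1$, we have $\delta(p)=n^3/(12p^2)+O(n^2)$.

*Proof.* For a nonempty finite set $X\subseteq[0,n]$, let $\tilde D(X)=\int_0^n\operatorname{dist}(x,X)^2\,dx$. The integrand is $2n$-Lipschitz, so $|D(X)-\tilde D(X)|\le2n^2$ when $X$ consists of integers. Rounding the points of an arbitrary $X$ to the nearest integers changes $\tilde D(X)$ by at most $n^2$. It therefore suffices to minimize $\tilde D$ over real sets.

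Cut $[0,n]$ at the points of $X$ and at the midpoints between consecutive points. This gives $2|X|$ intervals, possibly degenerate, of total length $n$. An interval of length $\ell$ contributes $\ell^3/3$. By convexity, $\tilde D(X)\ge n^3/(12|X|^2)$. Equality holds for $X=\{(2i-1)n/(2p):1\le i\le p\}$. ∎

### The terms

Use the arithmetic alphabet, with $w=4$ and $B=2^{n^2}$. For $t:o$ and $x:\mathrm{Nat}_o$, write $t^x=x\,(\lambda z.t\times z)\,1$. Arithmetic in exponents is Church arithmetic, and $B$ is represented by $(1+1)^{\bar n\cdot\bar n}$. Define
$$\mathsf{pool}_n=\lambda gh.\;\mathsf{split}_n\Big(\lambda xy.\;\mathsf{split}_n\big(\lambda x'y'.\;g\;B^{2x}\,B^{y(2x+y)}\,B^{2x'}\,B^{y'(2x'+y')}\big)\Big).$$
This is a bag of size $4^n$ and content $(Z,\emptyset)$. Since $(n-i)(n+i)=n^2-i^2$, the set $Z$ has exactly one token with values $(u_i,u_{i'})$ for each pair $0\le i,i'\le n$. Call $i$ and $i'$ the first and second *index* of that token.

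Let $\psi_j=\lambda uvu'v'.\,u^{\bar j}\times v$ and $\psi'_j=\lambda uvu'v'.\,(u')^{\bar j}\times v'$. Define
$$\mathsf{score}_n\,y\,y'=\prod_{j=1}^n\Big((y\,\psi_j\,\psi_j)\times(y\,\psi'_j\,O+y'\,\psi'_j\,O)\Big).$$
Here a product $\prod_{j=1}^nt\,\bar j$ stands for the term $\bar n\,(\lambda hx.\,t\,x\times h(\mathsf{succ}\,x))\,(\lambda x.1)\,\bar1$. Finally, put
$$V_n=\mathsf{run}_n\;\big(\lambda y.\;\mathsf{root}_{4,n}\,(\mathsf{score}_n\,y)\;\mathsf{pool}_n\big)\;\mathsf{pool}_n,\qquad v_n=\operatorname{val}V_n .$$

The term $V_n$ depends on $n$ only through the filters of Lemma 9 and through copies of $\bar n$ at types of order at most 5. So $(V_n)$ is 5-iterative.

### Their values

Let $n$ be large, so that $N\ge2$ and $F+M\le n+1$. Note that $M\le N^2\le F$.

The term $V_n$ is a sum of the terms $\mathsf{score}_n\,y\,y'$, where $y$ runs over the outputs of $\mathsf{run}_n$ on $\mathsf{pool}_n$, and $y'$ over those of $\mathsf{root}_{4,n}$. Write their contents as $(L,R)$ and $(L',\emptyset)$. Here $L'$ ranges over all nonempty subsets of $Z$ with at most $F$ elements. Let

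- $X$ be the set of first indices of the tokens in $L\cup R$;
- $Y$ be the set of second indices of the tokens in $L\cup L'$.

Both programs have some cost $c=O(n^3)$. Put $H=4^n+c$. There are at most $H^{2c}=2^{O(n^4)}$ pairs $(y,y')$, and all outputs have size at most $H$. Applying (1) twice gives
$$B^{2E-D(X)-D(Y)}\;\le\;\operatorname{val}(\mathsf{score}_n\,y\,y')\;\le\;(2H^2)^n\,B^{2E-D(X)-D(Y)}.$$
Let $\Delta$ be the minimum of $D(X)+D(Y)$ over all pairs $(y,y')$. Then
$$\log_2v_n=n^2(2E-\Delta)+O(n^4).\tag{3}$$

We now compute $\Delta$.

*Full outputs.* If $y$ is full, Lemma 10 gives $|X|\le M$ and $|Y|\le F+q$. Conversely, any two subsets $X,Y$ of $\{0,\dots,n\}$ of sizes $M$ and $F+q$ occur together. To see this, choose $M$ tokens whose first indices are the elements of $X$, in such a way that $q$ of them have distinct second indices in $Y$. Put these $q$ tokens in $L$ and the others in $R$. Choose $L'$ to supply the other $F$ elements of $Y$. Enlarging a set never increases $D$, so the minimum over full $y$ is exactly $\delta(M)+\delta(F+q)$.

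*Other outputs.* If $y$ is not full, then $|X|\le N$, and so $D(X)+D(Y)\ge\delta(N)$. For $N\ge2$,
$$\frac1{N^2}\;\ge\;\frac1{(N+1)^2}+\frac1{N^4}\;\ge\;\frac1{M^2}+\frac1{(F+q)^2}.$$
By Lemma 12, it follows that $\delta(N)\ge\delta(M)+\delta(F+q)-O(n^2)$.

Hence $\Delta=\delta(M)+\delta(F+q)+O(n^2)$. Also $E=\frac43n^3+O(n^2)$. Substituting in (3) and using Lemma 12 gives
$$\log_2v_n=\alpha_nn^5+O(n^4),\qquad \alpha_n=\frac83-\frac1{12M_n^2}-\frac1{12(F_n+q_n)^2}.$$

Suppose that $n$ is not a break. Passing from $n$ to $n+1$ leaves $M$ and $F$ unchanged and replaces $q$ by $q-1$. Since $q\le F$,
$$\alpha_n-\alpha_{n+1}=\frac1{12}\Big(\frac1{(F+q-1)^2}-\frac1{(F+q)^2}\Big)\ge\frac1{6(F+q)^3}\ge\frac1{48F^3}.$$
The $\alpha_n$ are bounded, so
$$\log_2v_{n+1}-\log_2v_n\le-\frac{n^5}{48(n+1)^{3/4}}+O(n^4).$$
The right side is negative for $n\ge n_0$, if $n_0$ is large enough. Thus
$$(v_n)\text{ is strictly decreasing on every block.}\tag{4}$$

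Apply (I2) with $f={+}$ and $e=0$, and let $a$ be a nullary symbol. The trees $V_n^*a$ form a 6-iterative sequence, and $a$ occurs exactly $v_n$ times in $V_n^*a$. Theorem 2 follows from (4) and Lemma 11. ∎

## 7. Proof of Theorem 3

**Lemma 13.** Let $(t_n)$ be a sequence of trees or words with $|t_n|\ge\exp_k(n)$. Suppose that, in a given quasi-order, $t_n$ and $t_m$ are incomparable whenever $n\ne m$ lie in the same block. Then there are no constants $c,d$ and no strictly increasing chain $(t_{n_i})_{i\geq0}$ with $|t_{n_i}|\le\exp_k(ci+d)$ for all $i$.

*Proof.* Suppose there are; we may assume $c,d\ge0$. The size bounds give $n_i\le ci+d$. The indices $n_0,\dots,n_i$ of the chain lie in distinct blocks, so at least $i+1$ blocks meet $[0,ci+d]$. Lemma 11 gives $i+1=O(i^{7/8})$, a contradiction. ∎

To meet the size hypothesis, we pad our trees. For $k\ge3$ and a nullary symbol $e$, let $W_{k,n}(e)$ be the complete binary $+$-tree with $\exp_k(n)$ leaves, all labelled $e$.

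This sequence is $(k-1)$-iterative. Put $\tau_0=o$ and $\tau_{i+1}=\tau_i\to\tau_i$. Start from $\bar2$ at type $\tau_{k-1}$, which has order $k-1$, and iterate $x\mapsto x\circ x$ a total of $n$ times. The result is the numeral $\exp_2(n)$. Since $\bar j\,\bar2=\overline{2^j}$, applying it to $k-3$ further copies of $\bar2$ gives the numeral $\exp_{k-1}(n)$ at type $\tau_2$. Applying that to $\lambda x.\,x+x$ and $e$ gives $W_{k,n}(e)$.

### Part (a)

Use $w=1$, with the alphabet and the term $\mathsf{show}$ of Theorem 1(a). The bag
$$\mathsf{pool}'_n=\lambda gh.\;\mathsf{split}_n\big(\lambda xy.\;g\,(x\,a\,(y\,b\,0))\big)$$
has content $(\{a^ib^{n-i}0:0\le i\le n\},\emptyset)$. For $k\ge6$, put
$$t_n=\mathsf{run}_n\,\mathsf{show}\,\mathsf{pool}'_n+W_{k,n}(0).$$
This sequence is $(k-1)$-iterative and $|t_n|\ge\exp_k(n)$. By Lemma 8, its members form an infinite language of order $k$. The tree $t_n$ is a sum of the trees $\mathsf{show}\,y$, where $y$ runs over the outputs of $\mathsf{run}_n$.

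Let $n\ne m$ lie in one block, and suppose that $t_n\preceq t_m$. The two indices have the same $M$, and $|n-m|\le M$. For $n_0$ large enough we also have $M^2\le n$.

Select the $M$ tokens $a^ib^{n-i}0$ with
$$i=0,\;M+1,\;2(M+1),\;\dots,\;(M-1)(M+1).$$
An embedding $a^ib^{n-i}0\preceq a^jb^{m-j}0$ requires $j-(m-n)\le i\le j$. So at most one selected token embeds in any given token of $\mathsf{pool}'_m$.

By Lemma 10, $\mathsf{run}_n$ has an output $y$ whose content $(L,R)$ partitions the selected tokens, with $|L|=q_n$. By (S), we have $\mathsf{show}\,y\preceq\mathsf{show}\,y'$ for some output $y'$ of $\mathsf{run}_m$. Let $(L',R')$ be its content. The symbol $\mathsf{box}$ occurs only at the roots of these two trees, so left child embeds in left child and right child in right child.

By (S), each token of $L$ embeds in a token of $L'$, and each token of $R$ in a token of $R'$. Distinct selected tokens have distinct images. So $y'$ is full, $|L'|\ge|L|$ and $|R'|\ge|R|$. Since $|L'|+|R'|=M=|L|+|R|$, we get $q_m=|L'|=|L|=q_n$. This is impossible for distinct members of a block.

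Thus $t_n$ and $t_m$ are incomparable, and Lemma 13 applies. ∎

### Part (b)

Now let $a,b$ be nullary. For $k\ge7$, put
$$t_n=V_n^*a+W_{k,n}(b).$$
This sequence is $(k-1)$-iterative, so its members form an infinite language of order $k$. On each block the number of $a$'s strictly decreases, by (4), while the number of $b$'s strictly increases. So trees with distinct indices in one block are $\preceq^\#$-incomparable, and Lemma 13 applies. ∎

### Part (c)

For $k\ge8$, take the sequence from part (b) with $k-1$ in place of $k$. Interpret $o$ as $o\to o$, the symbol $+$ as composition, $0$ as the identity, and $a,b$ as unary letters. Apply the result to the end marker. This gives the $(k-1)$-iterative sequence of words
$$a^{v_n}\,b^{\exp_{k-1}(n)} .$$
By Lemma 8 they form an infinite word language of order $k$. By (4), words with distinct indices in one block are $\preceq^\#$-incomparable, and hence also incomparable as subsequences. Apply Lemma 13 with $k-1$ in place of $k$. ∎

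## 8. The remaining orders

The three conjectures and the general pumping statement are refuted, but we have not determined the least order at which each fails. Pointwise embedding is a wqo up to order 2 [1] and fails to be one at order 5, which leaves orders 3 and 4. The pumping statement remains undecided for trees of orders 3 to 5 and for words of orders 4 to 7.
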